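# Partially concentrating standing waves without symmetry: number of peaks, saddle points and separation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cubic Schrödinger system in which only the second equation is singularly perturbed. Solutions with a non-concentrating first component and a multi-peak second component were known in dimensions 2 and 3, for symmetric potentials and a fixed symmetric arrangement of peaks. We treat all dimensions N ≤ 3 and need no symmetry. At any strict local maximum of the effective potential we obtain every number of peaks up to the optimal order ε^{-N}. At saddle points we obtain every fixed number of peaks. A nondegenerate critical point carries a cluster of peaks if and only if it is not a minimum, and we compute the separation of the peaks up to O(ε). At a class of degenerate critical points the logarithmic separation law is replaced by a power law, governed by a Coulomb energy.

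## 1. Introduction and results

Let $N\in\{1,2,3\}$, $\mu_1,\mu_2>0$ and $\beta\in\mathbb R$. For small $\varepsilon>0$ we consider

$$
\begin{cases}-\Delta u+V(x)u=\mu_1u^3+\beta uv^2,\\ -\varepsilon^2\Delta v+W(x)v=\mu_2v^3+\beta u^2v\end{cases}\qquad\text{in }\mathbb R^N.\tag{1.1}
$$

We look for solutions in which $u$ is close to a positive solution $\Upsilon$ of

$$-\Delta\Upsilon+V\Upsilon=\mu_1\Upsilon^3,\tag{1.2}$$

while $v$ is a sum of peaks of width $\varepsilon$. The peaks feel the effective potential $\omega=W-\beta\Upsilon^2$.

### 1.1. Previous results

Pellacci, Pistoia, Vaira and Verzini [9, Theorem 1.1] introduced this problem. They assume that:

- $N=2,3$ and $\beta<0$;
- $V$ is radial and $-\Delta+V$ satisfies global $W^{2,m}$ estimates;
- $\Upsilon$ is radial and nondegenerate among functions even in each variable;
- $W\in C^3$ is even in each variable, $\inf W>0$, and $\partial_{11}\omega(0)<0$.

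They obtain two peaks at $\pm\rho_\varepsilon e_1$, with $\rho_\varepsilon\sim\varepsilon\ln(1/\varepsilon)/\sqrt{\omega(0)}$. They conjecture that two peaks can be placed at a maximum of $\omega$ without symmetry [9, Remark 1.5], and they leave $N=1$ open [9, Remark 1.6].

The best later result for (1.1) that I know is due to Guo, Pistoia and Wen [6, Theorem 1.1]. For radial $V,W$, $\beta<0$ and $\Delta\omega(0)<0$, they obtain a fixed even number of peaks on a regular polygon. Systems with more components [6] and Lotka–Volterra couplings [4] have also been studied; we do not treat them here.

### 1.2. Setting

The potentials $V,W$ are continuous, possibly unbounded, and $\inf V>0$. Put
$$H_V=\Big\{u\in H^1:\int Vu^2<\infty\Big\},\qquad X=H_V\cap L^\infty .$$
Let $G\subset O(N)$ be a finite group leaving $V$ and $W$ invariant. **The main case is $G=\{1\}$.** We allow a group so as to contain the earlier results, where $\Upsilon$ is nondegenerate only in a symmetry class. Throughout we assume:

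**(H1)** $\Upsilon\in H_V$ is a positive $G$-invariant solution of (1.2), and $-\Delta z+Vz=3\mu_1\Upsilon^2z$ has no nonzero $G$-invariant solution in $H_V$.

**(H2)** $\inf\omega>0$.

Condition (H2) is automatic if $\beta\le0$ and $\inf W>0$. Condition (H1) holds for constant $V$ with $G=\{\pm1\}^N$. For trapping potentials satisfying it with $G=\{1\}$, see [3] and [9, Remark 1.5].

Solutions of (1.1) are bounded weak solutions in $H_V\times H_\omega$. They belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$.

Let $U\in H^1$ be the positive radial solution of $-\Delta U+U=U^3$, and let $m_0=\int U^2$. Given a level $\omega_0>0$ and points $P_1,\dots,P_k$, put
$$h=\frac{\varepsilon}{\sqrt{\omega_0}},\qquad \mathcal U_P(x)=\sqrt{\frac{\omega_0}{\mu_2}}\sum_{j=1}^kU\Big(\frac{x-P_j}{h}\Big).$$

### 1.3. New results

Let $E$ be the fixed space of a subgroup of $G$, with $n=\dim E\ge1$. Let $G_E$ be its pointwise stabilizer and $m=|G/G_E|$. When $G=\{1\}$ this just means $E=\mathbb R^N$, $n=N$, $m=1$.

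**Theorem 1 (maxima).** Let $\Lambda\subset E$ be bounded and relatively open, with $\omega_0:=\max_{\bar\Lambda}\omega>\max_{\partial\Lambda}\omega$. For every $\tau>0$ there is $\delta>0$ with the following property. For every $\varepsilon\in(0,\delta)$ and every positive multiple $k$ of $m$ with
$$k\le\delta\varepsilon^{-n},$$
there are a positive $G$-invariant solution $(u,v)$ of (1.1) and points $P_1,\dots,P_k$, forming $k/m$ orbits of points of $\Lambda$, such that
$$\|u-\Upsilon\|_X\le C(k\varepsilon^N)^{1/2},\quad \|v-\mathcal U_P\|_\infty\le\tau,\quad \omega(P_j)\ge\omega_0-\tau,\quad |P_i-P_j|\ge\varepsilon/\tau\ \ (i\ne j).$$
The constant $C$ is independent of $\tau,\varepsilon,k$.

The order $\varepsilon^{-n}$ is optimal, because an $\varepsilon$-separated subset of $G\Lambda$ has $O(\varepsilon^{-n})$ points.

For fixed $k$, a **$k$-cluster at $x_0$** is a family or sequence of $G$-invariant solutions, with $\varepsilon\to0$ and points $P_j\to x_0$, such that
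$$|P_i-P_j|/\varepsilon\to\infty\ \ (i\neq j),\qquad \|u-\Upsilon\|_X+\|v-\mathcal U_P\|_\infty\to0,$$
where $\omega_0=\omega(x_0)$. For $G=\{1\}$, letting $\tau\to0$ slowly in Theorem 1 gives $k$-clusters at every strict local maximum of $\omega$. This proves the conjecture in [9] and settles the case $N=1$.

**Theorem 2 (saddles).** Let $G=\{1\}$, and let $\omega$ be $C^1$ near an isolated critical point $x_0$. Suppose that, for some $1\le n\le N$, there is a homeomorphism $\Phi$ from a neighbourhood of $0$ in $\mathbb R^{N-n}\times\mathbb R^n$ onto a neighbourhood of $x_0$, with $\Phi(0)=x_0$ and
$$\omega(\Phi(s,0))>\omega(x_0)\quad(s\ne0),\qquad \omega(\Phi(0,t))<\omega(x_0)\quad(t\ne0).$$
Then for every $k\ge1$ there is a $k$-cluster of positive solutions at $x_0$, defined for all small $\varepsilon$.

**Theorem 3 (logarithmic law).** Consider any $k$-cluster at $x_0$, with $k\ge2$ and $\omega\in C^2$ near $x_0$. Then $\nabla\omega(x_0)=0$. Suppose that $D^2\omega(x_0)$ is invertible, or merely that $|P_j-x_0|\le C|\nabla\omega(P_j)|$ for all $j$. Then $D^2\omega(x_0)$ has a negative eigenvalue, $\max_j|P_j-x_0|\asymp\varepsilon\ln(1/\varepsilon)$, and
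$$\min_{i\ne j}|P_i-P_j|=\frac{\varepsilon}{\sqrt{\omega_0}}\Big(2\ln\frac1\varepsilon-\frac{N+1}2\ln\ln\frac1\varepsilon+O(1)\Big).\tag{1.3}$$

Thus, for $G=\{1\}$ and $k\ge2$, *a nondegenerate critical point of $\omega$ carries a $k$-cluster if and only if it is not a local minimum.*

These results contain the earlier ones.

- Take $G=\{\pm1\}^N$, $E=\mathbb Re_1$ and $k=2$. Theorems 1 and 3 give [9, Theorem 1.1], with one more term in $\rho_\varepsilon$. The same hypotheses give every even $k\le\delta/\varepsilon$.
- Take $G$ to be the full symmetry group of a regular polygon with a vertex on $E=\mathbb Re_1$. This gives [6, Theorem 1.1]. With $E=\mathbb R^N$, the same hypotheses give a number of peaks of order $\varepsilon^{-N}$.

The last theorem shows that the first component is more than an extra potential: it transmits a long-range attraction between the peaks. Let $\Gamma$ be the fundamental solution of $-\Delta$.

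**Theorem 4 (Coulomb law).** Let $\beta\ne0$. Let $N=2$ and $p>2$, or $N=3$ and $2<p<5$. Suppose that $\omega$ is $C^1$ near $x_0$ and
$$\nabla\omega(x_0+x)=\nabla Q(x)+o(|x|^{p-1}),$$
where $Q\in C^1$ is positively homogeneous of degree $p$ and $\nabla Q\neq0$ off the origin. For any $k$-cluster at $x_0$ with $k\ge2$, the points
$$h^{-N/(N+p-2)}(P_j-x_0)$$
converge along subsequences to distinct points $\xi_1,\dots,\xi_k$. These form a critical point of
$$\sum_jQ(\xi_j)-\kappa\sum_{i<j}\Gamma(\xi_i-\xi_j),\qquad \kappa=\frac{2\beta^2\omega_0m_0\Upsilon(x_0)^2}{\mu_2}.$$

For $G=\{1\}$ such clusters exist, for example, when $Q=-|x|^4$ (Theorem 1) and at the planar monkey saddle (Theorem 2).

**Method and credit.** We first eliminate $u$ exactly, which replaces the correction terms used in [6, 9]. We then carry out a Lyapunov–Schmidt reduction for the resulting nonlocal equation, uniformly in $k$. Several ideas come from scalar problems. Kang and Wei [7] found clusters at maxima and excluded them at nondegenerate minima. Comparing the corrections for $k$ and $k-1$ peaks is an idea of Ao, Wei and Zeng [2]. The linking in Theorem 2 follows D'Aprile and Ruiz [5], who treat nondegenerate saddles. Clusters balanced by a repulsive Coulomb force appear in Ruiz and Vaira [10].

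We use the following classical facts [1, 8]:

- $U$ is radially decreasing, $U(r)\asymp e^{-r}(1+r)^{-(N-1)/2}$, and $U'/U\to-1$ as $r\to\infty$.
- The kernel of $\mathcal L_0=-\Delta+1-3U^2$ in $H^1$ is spanned by $\partial_1U,\dots,\partial_NU$.

In Sections 2–4, all implied constants are independent of $h$, $k$, the points, and the parameter $\eta$ introduced below.

## 2. Eliminating the first component

Put $b=\beta\omega_0/\mu_2$, and write $\bar\rho$ for the average of a function $\rho$ over $G$. Let $T=(-\Delta+V)^{-1}$, and let $K$ be the Green function of $-\Delta+\inf V$. By the maximum principle, $|Tf|\le K*|f|$. Since $K\in L^2$ for $N\le3$, the map $T:L^2\to X$ is bounded. In particular $\Upsilon\in X$.

**Lemma 2.1.** For $\rho$ in a small ball about $0$ in $L^2$, the equation
$$-\Delta u+Vu=\mu_1u^3+b\bar\rho u$$
has a unique $G$-invariant solution $u[\rho]$ near $\Upsilon$ in $X$. The map $\rho\mapsto u[\rho]\in X$ is smooth and Lipschitz. Moreover $u[\rho]\ge0$ and
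$$\|u[\rho]-\Upsilon\|_\infty\lesssim\|K*|\rho|\,\|_\infty.\tag{2.1}$$
The function $\mathcal B[\rho]=-\frac{\beta}{\omega_0}(u[\rho]^2-\Upsilon^2)$ is the $L^2$-gradient of a smooth $G$-invariant functional $F(\rho)$ with $F(0)=0$.

*Proof.* Write the equation as $u=T(\mu_1u^3+b\bar\rho u)$. Multiplication by $\Upsilon^2$ is compact from $X$ to $L^2$, by Rellich's theorem and dominated convergence. By (H1), $1-3\mu_1T\Upsilon^2$ is therefore invertible on the invariant functions in $X$. The implicit function theorem gives $u[\rho]$.

Put $z=u-\Upsilon$. The negative part of $u$ satisfies $u_-\le|z|$. Testing with it gives
$$\|u_-\|_{H_V}^2\lesssim(\|z\|_\infty^2+\|\rho\|_2)\|u_-\|_{H_V}^2,$$
so $u_-=0$.

Let $z_1=T(b\bar\rho u)$ and $\pi=\mu_1(u^2+u\Upsilon+\Upsilon^2)$. Then $(1-T\pi)(z-z_1)=T(\pi z_1)$, and $\pi$ is close to $3\mu_1\Upsilon^2$ in $L^2$. Hence $\|z-z_1\|_X\lesssim\|z_1\|_\infty$, which proves (2.1).

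Finally, let $e(\rho)$ be the value at $u=u[\rho]$ of
$$\int\tfrac12(|\nabla u|^2+Vu^2)-\tfrac{\mu_1}4u^4-\tfrac b2\bar\rho u^2 .$$
Since $u[\rho]$ is critical and invariant, $e$ has gradient $-\frac b2u[\rho]^2$. Take $F(\rho)=\frac{2\mu_2}{\omega_0^2}(e(\rho)-e(0))+\frac\beta{\omega_0}\int\Upsilon^2\rho$. ∎

Set
$$a=\omega/\omega_0,\qquad a_h(y)=a(hy),\qquad\rho_w(x)=w(x/h)^2,\qquad\mathcal B_w(y)=\mathcal B[\rho_w](hy).$$
The operator
$$\mathcal S(w)=-\Delta w+(a_h+\mathcal B_w)w-w^3$$
is the derivative of
$$J(w)=\int\Big(\tfrac12|\nabla w|^2+\tfrac12a_hw^2-\tfrac14w^4\Big)+\frac{F(\rho_w)}{2h^N}.$$
If $w>0$ is $G$-invariant and $\mathcal S(w)=0$, then
$$u=u[\rho_w],\qquad v(x)=\sqrt{\omega_0/\mu_2}\,w(x/h)\tag{2.2}$$
solves (1.1), and $u>0$ by the strong maximum principle. Also $\mathcal B_0=0$ and
$$\|\mathcal B_w-\mathcal B_{\tilde w}\|_\infty\lesssim h^{N/2}\|w+\tilde w\|_\infty\|w-\tilde w\|_2.\tag{2.3}$$

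## 3. A reduction uniform in the number of peaks

Fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ on $B(0,1)$ and supported in $\bar B(0,2)$. For $q=(q_1,\dots,q_k)$ put $P_j=hq_j$ and $d=\min_{i\ne j}|q_i-q_j|$, with $d=\infty$ if $k=1$. Define
$$U_j(y)=\chi(\sqrt h(y-q_j))\,U(y-q_j),\qquad U_q=\sum_jU_j,\qquad\Sigma_i=\sum_{j\ne i}U_j.$$
Let $Z=\chi\nabla U$ and $Z_j=Z(\cdot-q_j)$. Then $\int Z\otimes\nabla U=\gamma\,\mathrm{Id}$ with $\gamma>0$.

The cut-off in $U_j$ allows unbounded $W$. The errors $U_j-U(\cdot-q_j)$ and $r_j=-\Delta U_j+U_j-U_j^3$, and their gradients, are $O(h^4e^{-|y-q_j|/2})$.

For small $\eta>0$, call $q$ **$\eta$-admissible** if
$$h\le\eta^2,\qquad kh^N\le\eta^4,\qquad U(d)\le\eta,\qquad|a_h-1|\le2\eta\ \text{ on }\operatorname{supp}U_q.$$

We need two elementary bounds. For $1\le d_0\le d$ and $D\ge d_0/2$,
$$U(y-q_i)U(y-q_j)\lesssim U(q_i-q_j),\qquad\sum_{j:\,|y-q_j|\ge D}U(y-q_j)\lesssim(D/d_0)^NU(D).\tag{3.1}$$
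The first follows from $U(s)U(t)\lesssim U(s+t)$. For the second, the shell $lD\le|y-q_j|<(l+1)D$ contains $O((lD/d_0)^N)$ points, and $U(lD)\lesssim e^{-(l-1)D}U(D)$.

It follows that
$$U_q\lesssim1,\quad\|U_q\|_2^2\lesssim k,\quad U(\cdot-q_i)\Sigma_i\lesssim U(d),\quad0\le U_q^3-\sum_jU_j^3\lesssim U(d)\,U_q.\tag{3.2}$$
For the last bound, let $q_i$ be the centre nearest to $y$. Then $\Sigma_i^2\lesssim U(d/2)^2\lesssim U(d)$ at $y$, and $U_q^3-U_i^3\le3U_q(U_i\Sigma_i+\Sigma_i^2)$.

Let $\mathcal L=-\Delta+a_h-3U_q^2$. We write $|\cdot|_p$ for $\ell^p$ norms.

**Lemma 3.1.** Let $q$ be $\eta_0$-admissible, with $\eta_0$ small. For $f\in L^2$ and $t\in(\mathbb R^N)^k$, the problem
$$\mathcal L\phi=f+\sum_jc_j\cdot Z_j,\qquad\int Z_j\phi=t_j$$
has a unique solution $\phi\in H_{a_h}\cap L^\infty$, $c\in(\mathbb R^N)^k$. For $p=2$ and $p=\infty$,
$$\|\phi\|_p+|c|_p\lesssim\|f\|_p+|t|_p.$$

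*Proof.* On $L^p\times\mathbb R^N$ consider the map
$$(\phi,c)\mapsto\Big(\phi-(1-\Delta)^{-1}(3U^2\phi+c\cdot Z),\ \int Z\phi\Big).$$
It is a compact perturbation of the identity. An element of its kernel has $\phi\in H^2$ and $\mathcal L_0\phi=c\cdot Z$. Testing with $\nabla U$ gives $c=0$, and nondegeneracy of $U$ then gives $\phi=0$. The map is thus invertible, and
$$\|\phi\|_p+|c|\lesssim\|\mathcal L_0\phi-c\cdot Z\|_p+\Big|\int Z\phi\Big|.\tag{3.3}$$

Now let $(\phi,c)$ solve the stated problem. Fix $R\ge2$, and put $\chi_j=\chi((\cdot-q_j)/R)$ and $D_j=B(q_j,3R)$. For $\eta_0$ small in terms of $R$, the balls $D_j$ are disjoint. On $D_j$ the potential of $\mathcal L$ differs by $O(\eta_0)$ from that of the translate of $\mathcal L_0$.

Put $n_j=\|\phi\|_{L^p(D_j)}+\|f\|_{L^p(D_j)}+|c_j|$. Interior gradient estimates give $\|[\Delta,\chi_j]\phi\|_p\lesssim n_j/R$, with a constant independent of $R$. By (3.3),
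$$\|\chi_j\phi\|_p+|c_j|\lesssim\|f\|_{L^p(D_j)}+|t_j|+(R^{-1}+\eta_0)n_j.$$

Let $\chi_0=1-\sum_j\chi_j$. Then $\chi_0Z_j=0$, and $U_q^2\lesssim R^{-1}+\eta_0$ on $\operatorname{supp}\chi_0$. Since $(-\Delta+a_h)^{-1}$ has norm at most $1/\inf a$ on $L^p$,
$$\|\chi_0\phi\|_p\lesssim\|f\|_p+(R^{-1}+\eta_0)(\|\phi\|_p+|c|_p).$$
Sum the local estimates in $\ell^p$ and add this one. Choosing $R$ large and then $\eta_0$ small, we absorb the last terms and obtain the estimate.

Existence follows from the Fredholm alternative. Boundedness of $\phi$ follows because $(-\Delta+a_h)^{-1}$ maps $L^2$ to $L^\infty$. ∎

Put $\|\phi\|_*=\|\phi\|_\infty+k^{-1/2}\|\phi\|_2$.

**Proposition 3.2.** There are $\eta_0,\delta_0>0$ such that the following holds for $\eta$-admissible $q$ with $\eta\le\eta_0$. There is a unique pair $(\phi,c)$, with $\phi\in H_{a_h}$ and $\|\phi\|_*\le\delta_0$, such that $w=U_q+\phi$ satisfies
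$$\mathcal S(w)=\sum_jc_j\cdot Z_j,\qquad\int Z_j\phi=0\quad(1\le j\le k).\tag{3.4}$$
One has $\|\phi\|_*+|c|_\infty\lesssim\eta$, $\|\mathcal B_w\|_\infty\lesssim\eta^2$, and
$$\|\phi\|_\infty+|c|_\infty\lesssim\lambda+U(d),\qquad\lambda:=h^2+\|\mathcal B_w\|_\infty+\sup_{\operatorname{supp}U_q}|a_h-1|.\tag{3.5}$$
The function $M(q)=J(w)$ is smooth, and $|\nabla M|_\infty\asymp|c|_\infty$. If $\nabla M(q)=0$, then $\mathcal S(w)=0$ and $w>0$.

*Proof.* The equation in (3.4) reads
$$\mathcal L\phi=-\mathcal E+3U_q\phi^2+\phi^3-\mathcal B_ww+\sum_jc_j\cdot Z_j,$$
where
$$\mathcal E=(a_h-1)U_q-\Big(U_q^3-\sum_jU_j^3\Big)+\sum_jr_j.$$
By (3.2), $\|\mathcal E\|_*\lesssim\eta$.

If $\|\phi\|_*\le1$, then $\|w\|_\infty\lesssim1$ and $h^{N/2}\|w\|_2\lesssim\eta^2$. So $\mathcal B_w$ is defined, and $\|\mathcal B_w\|_\infty\lesssim\eta^2$. By (2.3), the map $\phi\mapsto\mathcal B_ww$ has Lipschitz constant $O(\eta^2)$, both in $\|\cdot\|_*$ and in $L^2$. The polynomial terms have Lipschitz constant $O(\delta_0)$ on the ball of radius $\delta_0$.

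Lemma 3.1 and the contraction principle now give existence, uniqueness and the bound by $\eta$. Lemma 3.1 with $p=\infty$ gives (3.5). The implicit function theorem gives smoothness in $q$.

Next,
$$\nabla_{q_i}M=\sum_j\int(c_j\cdot Z_j)(-\nabla U_i+\nabla_{q_i}\phi).$$
Differentiating the constraints gives $\int Z_j\otimes\nabla_{q_i}\phi=O(\eta)\delta_{ij}$. Also $\sum_{j\ne i}\int|Z_j||\nabla U_i|\lesssim\eta$ by (3.1). Hence $\nabla_{q_i}M=-\gamma c_i+O(\eta|c|_\infty)$.

If $c=0$, test the equation with $w_-$. Since $w_-\le|\phi|\lesssim\eta$, we get $w_-=0$. The strong maximum principle gives $w>0$. ∎

The next lemma is the key to Theorem 1, because its error does not grow with $k$. Let $L=L(\eta)$ be defined by $U(L)=\eta$. Put $J_0=\int\frac12(|\nabla U|^2+U^2)-\frac14U^4$. For the empty configuration set $w=0$ and $M=0$.

**Lemma 3.3 (energy of one peak).** Let $q=(q',q_k)$ be $\eta$-admissible, with $\eta$ small and $P_k$ in a fixed bounded set. Let $D=\min_{j<k}|q_j-q_k|$. Then
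$$M(q)-M(q')=J_0+\frac{m_0}2(a(P_k)-1)-\Theta+O(\eta^{3/2})+o(1),$$
where $o(1)\to0$ as $h\to0$, uniformly in $k,q,\eta$. The term $\Theta=\int U_{q'}^3U_k$ is nonnegative. It satisfies $\Theta\gtrsim\eta$ if $D=L$, and $\Theta\lesssim\eta^{3/2}$ if $D\ge3L$.

*Proof.* Let $w',\phi',c'$ correspond to $q'$, and set $c_k'=0$. Put $\tilde w=w'+U_k$ and $\psi=w-\tilde w=\phi-\phi'$. By (3.2),
$$(U_{q'}+|\phi'|)U_k\lesssim\min(\eta,U_k)\le\eta^{3/4}U_k^{1/4}.\tag{3.6}$$

*Step 1: $J(w)-J(\tilde w)=O(\eta^{3/2})$.* We have
$$\mathcal S(\tilde w)-\mathcal S(w')=r_k+(a_h-1+\mathcal B_{\tilde w})U_k+(\mathcal B_{\tilde w}-\mathcal B_{w'})w'-3w'U_k\tilde w.$$
By (2.3), the third term is $O(h^{N/2}k^{1/2})=O(\eta^2)$ in $L^2$. By (3.6), the whole expression is $O(\eta^{3/4})$ in $L^2$.

For $0\le t\le1$ we have $\|w-t\psi-U_q\|_*\lesssim\eta$, so
$$\|\mathcal S(w)-\mathcal S(w-t\psi)-t\mathcal L\psi\|_2\lesssim\eta\|\psi\|_2.\tag{3.7}$$
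Taking $t=1$ gives
$$\mathcal L\psi=\sum_j(c_j-c_j')\cdot Z_j+O_{L^2}(\eta^{3/4}+\eta\|\psi\|_2).$$
Moreover $\int Z_j\psi=0$ for $j<k$, and $\int Z_k\psi=O(\eta)$. Lemma 3.1 with $p=2$ yields $\|\psi\|_2+|c-c'|_2\lesssim\eta^{3/4}$. Hence also $\|\mathcal L\psi\|_2\lesssim\eta^{3/4}$.

Finally, $\int\mathcal S(w)\psi=c_k\cdot\int Z_k\psi=O(\eta^2)$. So by (3.7),
$$J(w)-J(\tilde w)=\int_0^1\!\!\int\mathcal S(w-t\psi)\psi\,dy\,dt=O(\eta^{3/2}).$$

*Step 2: expansion of $J(\tilde w)-J(w')$.* Since $F'=\mathcal B$, the nonlocal part is $O(\eta^2\|\tilde w^2-w'^2\|_1)=O(\eta^2)$. Up to $O(h^4)$, the local part equals
$$J_0+\tfrac12\int(a_h-1)U_k^2+\int w'\big(r_k+(a_h-1)U_k\big)-\tfrac32\int w'^2U_k^2-\int w'^3U_k.$$
The second term is $\frac{m_0}2(a(P_k)-1)+o(1)$, by continuity of $a$. The third and fourth are $O(\eta^{3/2})$ by (3.6). Since $|w'^3-U_{q'}^3|\lesssim\eta(U_{q'}+|\phi'|)$, the last integral is $\Theta+O(\eta^{7/4})$.

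*Step 3: bounds on $\Theta$.* If $|q_j-q_k|=L$, then $U_k\ge U(L+1)\gtrsim\eta$ on $B(q_j,1)$, so $\Theta\gtrsim\eta$. If $D\ge3L$, then (3.1) gives $U_{q'}U_k\lesssim U(3L)\lesssim\eta^2$. Interpolating as in (3.6) gives $\Theta\lesssim\eta^{3/2}$. ∎

## 4. Proof of Theorem 1

Fix $\eta$ small, so that in particular $\Lambda_\eta=\{x\in\bar\Lambda:a(x)\ge1-\eta\}\subset\Lambda$. The number $\delta$ will be small in terms of $\eta$.

For $x=(x_1,\dots,x_{k/m})\in E^{k/m}$, let $q(x)$ consist of the $k$ points $gx_i/h$, with $gG_E\in G/G_E$. Let $\mathcal Q$ be the compact set of those $x\in\Lambda_\eta^{k/m}$ for which $q(x)$ has $d\ge L$. For small $\delta$, these configurations and all their subconfigurations are $\eta$-admissible, and the term $o(1)$ in Lemma 3.3 is at most $\eta^{3/2}$.

*There is always room for one more orbit.* Each $g\notin G_E$ fixes only a proper subspace of $E$. So there is a closed ball $\mathcal D$ of $E$, contained in $\{x\in\Lambda:a(x)>1-\eta^{3/2}\}$, whose $m$ images under $G$ are disjoint.

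Balls of radius $3Lh$ about at most $k$ points cover $n$-dimensional volume $O(k(Lh)^n)=O(\delta L^n)$ in $E$. For small $\delta$ they do not cover $\mathcal D$. Hence, to any invariant configuration of at most $k$ points, we can add the orbit of a point of $\mathcal D$ so that every new centre $q_j$ is at distance at least $3L$ from all other centres. In particular $\mathcal Q\ne\emptyset$. Applying Lemma 3.3 $m$ times, adding such an orbit raises $M$ by at least $mJ_0-C\eta^{3/2}$.

*The maximum is interior.* Let $x$ maximize $M(q(x))$ on $\mathcal Q$. Suppose that some centre has $a(P_j)=1-\eta$, or is at distance exactly $L$ from another centre. Remove its orbit one point at a time, beginning with this centre, and call the result $q'$. Since $a\le1$ at all centres, Lemma 3.3 gives
$$M(q(x))\le M(q')+mJ_0-C^{-1}\eta+C\eta^{3/2}.$$
Adding an orbit to $q'$ as above gives an element of $\mathcal Q$ with value at least $M(q')+mJ_0-C\eta^{3/2}$. For small $\eta$ this contradicts maximality. So $x$ is a critical point of $M\circ q$.

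*Conclusion.* The group $G$ acts orthogonally on configurations indexed by $(\sigma,i)\in G/G_E\times\{1,\dots,k/m\}$, through $(g\cdot q)_{\sigma,i}=g\,q_{g^{-1}\sigma,i}$. The fixed space of this action is $q(E^{k/m})$.

By uniqueness in Proposition 3.2, $M$ is invariant under this action. So $\nabla M(q(x))$ lies in the fixed space. It is also orthogonal to that space, hence it vanishes. Uniqueness also shows that $w$ is $G$-invariant.

Thus (2.2) is a positive solution. It satisfies
$$\|u-\Upsilon\|_X\lesssim\|\rho_w\|_2\lesssim(kh^N)^{1/2},\qquad\|v-\mathcal U_P\|_\infty\lesssim\eta,$$
together with $a(P_j)\ge1-\eta$ and $d\ge L(\eta)$. Taking $\eta$ small in terms of $\tau$ finishes the proof. ∎

## 5. The forces on a fixed number of peaks

From now on $k$ is fixed, constants may depend on $k$, and $\ell=\ln(1/h)$. We assume that $a(x_0)=1$, that $a$ is $C^1$ near $x_0$, and that the $P_j$ lie in a small fixed ball about $x_0$. The configuration $q$ is $\eta_0$-admissible with $\eta_0$ small, and $w$ is given by Proposition 3.2. Write
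$$\rho=\rho_w,\qquad A=a+\mathcal B[\rho],\qquad d_{ij}=|q_i-q_j|,\qquad e_{ij}=\frac{q_i-q_j}{d_{ij}}.$$

**Decay.** Let $\nu>0$ satisfy $2\nu^2=\inf a$. Outside balls of a large fixed radius about the $q_j$, we have $-\Delta w+(a_h+\mathcal B_w-w^2)w=0$, with coefficient at least $\nu^2$. There $\sum_je^{-\nu|y-q_j|}$ is a supersolution. Comparison gives
$$|w(y)|\lesssim\sum_je^{-\nu|y-q_j|}.\tag{5.1}$$
By interior estimates, $|\nabla w|$ obeys the same bound where $hy$ is bounded.

Let $z=u[\rho]-\Upsilon$. From (2.1) and (5.1),
$$\|z\|_\infty\lesssim h\quad(N=1),\qquad\|z\|_\infty\lesssim h^2\ell\quad(N=2,3).\tag{5.2}$$
On bounded sets $|\Delta z|\lesssim\|z\|_\infty+\bar\rho$. Also $\sup_x\int|x-x'|^{1-N}\rho(x')\,dx'\lesssim h$ by (5.1). The Newtonian representation therefore gives $|\nabla z|\lesssim h$ on bounded sets. So in every dimension, including $N=1$,
$$\|\mathcal B[\rho]\|_\infty\lesssim h,\qquad|\nabla\mathcal B[\rho]|\lesssim h\quad\text{on bounded sets}.\tag{5.3}$$

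**The force on one peak.** Define $I$ by $\int U^3(y)\nabla U(y-x)\,dy=I(|x|)\,x/|x|$. By dominated convergence and (3.1), $I(r)/U(r)\to\int U^3e^{y_1}>0$. So $I\asymp U$ for large arguments.

**Lemma 5.1.** For each $i$,
$$-\gamma c_i=\frac h2\int\nabla A(hy)\,U_i^2\,dy+\sum_{j\ne i}I(d_{ij})e_{ij}+O\big(\lambda^2+U(d)^{3/2}\big).$$

*Proof.* Put $\theta=\lambda+U(d)^{3/4}$ and $\psi=w-U_i=\Sigma_i+\phi$. By (3.2) and (3.5),
$$(\Sigma_i+|\phi|)\,U(\cdot-q_i)\lesssim\theta\,U(\cdot-q_i)^{1/4},\qquad\Big|\psi^3-\sum_{j\ne i}U_j^3\Big|\lesssim\theta(\Sigma_i+|\phi|).$$
Also $|\nabla U_i|\lesssim U(\cdot-q_i)$.

Test (3.4) with $\nabla U_i$. The right side gives $\gamma c_i+O(\theta^2)$. Since $(1-\Delta)\nabla U_i=3U_i^2\nabla U_i+\nabla r_i$, the left side gives
$$\int(2U_i^3-3U_i\psi^2-\psi^3)\nabla U_i+\int(A(hy)-1)(U_i+\psi)\nabla U_i+O(h^4).$$
The term with $U_i^3$ vanishes. By the bounds above, the rest equals
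$$-\sum_{j\ne i}\int U_j^3\nabla U_i+\int(A(hy)-1)U_i\nabla U_i+O(\theta^2).$$
Now use $\int U_j^3\nabla U_i=I(d_{ij})e_{ij}+O(h^4)$, and integrate the second integral by parts. ∎

Attractive forces cannot all cancel. Precisely, if $f_{ij}=f_{ji}\ge0$, then
$$\max_{i\ne j}f_{ij}\le k\max_i\Big|\sum_{j\ne i}f_{ij}e_{ij}\Big|.\tag{5.4}$$
To bound $f_{12}$, sum $e_{12}\cdot\sum_jf_{ij}e_{ij}$ over those $i$ with $e_{12}\cdot q_i\ge e_{12}\cdot q_1$. Terms with both indices in this set cancel. The others are nonnegative, and one of them is $f_{12}$.

**The force on a group of peaks.** Let $R_0\ge5\ell/\nu$, with $hR_0\to0$, and fix $i$. For some $R\in\{R_0,6R_0,\dots,6^{k-1}R_0\}$, the annulus $R/2<|y-q_i|<3R$ contains no centre. Put $\zeta_i(x)=\chi((x-P_i)/(hR))$.

Multiply (3.4) by $\zeta_i(hy)\nabla w$ and integrate by parts. By (5.1), the terms containing a derivative of the cut-off are $O(R^{N-1}e^{-\nu R})=O(h^4)$. Hence
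$$h^{-N}\Big|\int\zeta_i\rho\,\nabla A\,dx\Big|\lesssim\frac{|c|_\infty}h+h^3,\qquad h^{-N}\int\zeta_i\rho\,dx\asymp1.\tag{5.5}$$
Taking $R_0=5\ell/\nu$ and using (5.3), we get
$$|\nabla a(P_i)|\lesssim\frac{|c|_\infty}h+h+\operatorname*{osc}_{B(P_i,Ch\ell)}\nabla a.\tag{5.6}$$

**Lemma 5.2.** After moving its points $P_j$ by $o(h)$, every $k$-cluster is, for small $h$, of the form (2.2), with $w$ given by Proposition 3.2, $c=0$ and $\|\phi\|_*\to0$.

*Proof.* Define $w$ from $v$ by (2.2). Since $u\to\Upsilon$ uniformly, the comparison argument for (5.1) applies to $w$. Together with $\|w-U_q\|_\infty\to0$, it gives $\|w-U_q\|_*\to0$ and $\|\rho_w\|_2\to0$. By uniqueness in Lemma 2.1, $u=u[\rho_w]$. Thus $\mathcal S(w)=0$.

For small $s\in(\mathbb R^N)^k$,
$$\int Z(\cdot-q_j-s_j)(w-U_{q+s})=\gamma s_j+O(|s|^2)+o(1),$$
uniformly in $s$. By Brouwer's theorem, all these integrals vanish for some $s=o(1)$. Uniqueness in Proposition 3.2, applied at $q+s$, finishes the proof. ∎

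## 6. Proof of Theorem 2

The case $n=N$ follows from Theorem 1, so let $n<N$. Fix a small $\eta_1$ and put $L_1=L(\eta_1)$. Choose $r$ so small that $\bar B(x_0,2r)$ lies in the image of $\Phi$, contains no other critical point, and has $|a-1|\le\eta_1$ on it. Define
$$\mathcal O=\{q:|P_j-x_0|\le r\ \forall j,\ d\ge L_1\},\qquad\mathcal O'=\{q:|P_j-x_0|\le r/2\ \forall j,\ d\ge L_1+1\}.$$
For small $h$, the elements of $\mathcal O$ are $\eta_1$-admissible.

*Step 1: leaving $\mathcal O$ has a fixed cost.* If $r/2\le|P_i-x_0|\le r$ for some $i$, then (5.6) gives $|\nabla M|\gtrsim h$. Crossing this zone takes length at least $r/(2h)$.

If $L_1\le d\le L_1+1$, then Lemma 5.1 and (5.4) give
$$|\nabla M|\ge C^{-1}\eta_1-Ch-C\eta_1^{3/2}\gtrsim\eta_1 .$$
Crossing this zone takes length at least $1/2$.

So there is $\theta_0>0$, independent of small $h$, such that $\int|\nabla M||dq|\ge\theta_0$ along every path in $\mathcal O$ from $\mathcal O'$ to $\partial\mathcal O$.

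*Step 2: energy bounds.* Fix $0<\theta<\eta_1$, and let $h$ be small in terms of $\theta$. For $q\in\mathcal O$, apply Lemma 3.3 $k$ times, first removing a point of a closest pair, with
$$\eta=\max\{\theta,\ U(d),\ \max_j|a(P_j)-1|\}.$$
This gives two bounds, with $C$ independent of $\theta$.

(a) If $a(P_j)\le1$ for all $j$, then $M(q)\le kJ_0+C\theta^{3/2}$. This is immediate when $\eta=\theta$. When $\eta>\theta$, we have $M-kJ_0\le-C^{-1}\eta+C\eta^{3/2}\le0$.

(b) Suppose $a(P_j)\ge1-\theta^2$ for all $j$, and $d\ge3L(\theta)$. Put $\sigma=\max_j(a(P_j)-1)_+$. Then $\eta=\max(\theta,\sigma)$, and so
$$M(q)\ge kJ_0+\frac{m_0}4\sigma-C\theta^{3/2}.$$

*Step 3: linking.* Choose a closed ball $\mathcal D\subset\mathbb R^{N-n}$ centred at $0$, with $\Phi(\mathcal D\times\{0\})\subset B(x_0,r/2)$. Put $2\sigma_0=\min_{s\in\partial\mathcal D}a(\Phi(s,0))-1>0$. Choose $\theta$ with
$$C\theta^{3/2}<\theta,\qquad2\theta<\min(\theta_0,\ m_0\sigma_0/4).$$
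Then choose distinct $t_1,\dots,t_k\in\mathbb R^n$ so close to $0$ that

- $\Phi(s,t_j)\in B(x_0,r/2)$ and $a(\Phi(s,t_j))\ge1-\theta^2$ for $s\in\mathcal D$;
- $a(\Phi(s,t_j))\ge1+\sigma_0$ for $s\in\partial\mathcal D$.

For $s\in\mathcal D^k$ put $q^0(s)=h^{-1}(\Phi(s_j,t_j))_j$. The compact sets $\Phi(\mathcal D\times\{t_j\})$ are disjoint, so $d\to\infty$ uniformly in $s$ as $h\to0$. Hence $q^0(s)\in\mathcal O'$ for small $h$. By (b), $M(q^0)\ge kJ_0-\theta$ on $\mathcal D^k$, and $M(q^0)\ge kJ_0+\theta$ on its boundary.

Suppose that $M$ has no critical point in $\mathcal O$. Move $q^0(s)$ along $\dot q=\nabla M/|\nabla M|^2$ for the time $(kJ_0+\theta-M(q^0(s)))_+$. This time is less than $\theta_0$, so by Step 1 the trajectory stays in $\mathcal O$. We obtain a continuous map $q^1:\mathcal D^k\to\mathcal O$, equal to $q^0$ on the boundary, with $M(q^1)\ge kJ_0+\theta$.

Send $s$ to the $\mathbb R^{N-n}$-components of the $k$ points $\Phi^{-1}(hq^1_j(s))$. This map is the identity on $\partial(\mathcal D^k)$, so it has a zero. At that zero all $a(P_j)\le1$, which contradicts (a).

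*Step 4: concentration.* Thus, for all small $h$, $M$ has a critical point in $\mathcal O$, and this gives a positive solution. By (5.6), $\nabla a(P_j)\to0$. Hence $P_j\to x_0$ and $\lambda\to0$. Lemma 5.1 and (5.4) give $U(d)\lesssim o(1)+U(d)^{3/2}$. Since $U(d)\le\eta_1$ is small, $d\to\infty$. By (3.5) and Lemma 2.1, these solutions form a $k$-cluster. ∎

## 7. Proof of Theorem 3

Apply Lemma 5.2. By (5.6), $|\nabla a(P_i)|\lesssim h\ell$, so $\nabla a(x_0)=0$. Under either hypothesis of the theorem, the shifted points satisfy
$$|P_i-x_0|\lesssim|\nabla a(P_i)|+o(h).\tag{7.1}$$
Therefore $|P_i-x_0|\lesssim h\ell$.

On $\operatorname{supp}U_q$ we have $|hy-x_0|\lesssim\sqrt h$. Together with (5.3), this gives $\lambda\lesssim h$. Lemma 5.1 and (5.3) now yield
$$\frac{m_0}2h\nabla a(P_i)+\sum_{j\ne i}I(d_{ij})e_{ij}=O\big(h^2+U(d)^{3/2}\big).\tag{7.2}$$

By (5.4), $U(d)\lesssim h^2\ell$. So the right side of (7.2) is $O(h^2)$, and $d\ge\ell$ for small $h$. Hence $\max_i|P_i-x_0|\ge h\ell/2$, and (7.1) gives $\max_i|\nabla a(P_i)|\gtrsim h\ell$. Returning to (7.2), we find $U(d)\gtrsim h^2\ell$. Thus
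$$e^{-d}d^{-(N-1)/2}\asymp h^2\ell,$$
which is (1.3).

Finally, take the scalar product of (7.2) with $(P_i-x_0)/h$ and sum over $i$:
$$\frac{m_0}2\sum_i\nabla a(P_i)\cdot(P_i-x_0)=-\sum_{i<j}I(d_{ij})d_{ij}+O(h^2\ell)\le-C^{-1}h^2\ell^2.$$
The left side is $\frac{m_0}2\sum_iD^2a(x_0)[P_i-x_0,P_i-x_0]+o(h^2\ell^2)$. So $D^2a(x_0)$ has a negative eigenvalue. ∎

## 8. Proof of Theorem 4

Apply Lemma 5.2. Here $\bar\rho=\rho$, and the group plays no further role, so we translate $x_0$ to $0$. Put $\kappa_0=2\beta^2/\mu_2>0$.

By (5.1) and (5.2), the function $z-b\,\Gamma*(u\rho)$ and its Laplacian are $O(h^2\ell)$ on the unit ball. Also $\nabla\mathcal B[\rho]=-\frac{2\beta}{\omega_0}(u\nabla z+z\nabla\Upsilon)$. Interior estimates therefore give, near $0$,
$$\nabla\mathcal B[\rho]=-\kappa_0\,u\,\nabla\Gamma*(u\rho)+O(h^2\ell).\tag{8.1}$$
Insert this in (5.5). Since $\nabla\Gamma$ is odd, the interaction of $\zeta_iu\rho$ with itself cancels. We obtain
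$$h^{-N}\!\int\zeta_i\rho\nabla a=\kappa_0h^{-N}\!\iint(\zeta_iu\rho)(x)\,\nabla\Gamma(x-x')\,((1-\zeta_i)u\rho)(x')\,dx\,dx'+O(h^2\ell).\tag{8.2}$$

*Step 1: $|P_i|\lesssim h^{2/p}$.* Let $\alpha=1-2/p\in(0,1)$, and take $R_0=h^{-\alpha}$ in the definition of $\zeta_i$.

Consider pairs $(x,x')$ in the support of the double integral. If $|x-x'|\le hR/4$, then $x$ is at distance at least $hR/4$ from every $P_j$. By (5.1), such pairs contribute less than any power of $h$. The other pairs contribute $O(h^N(hR)^{1-N})=O(h^{1+\alpha})$. So the right side of (8.2) is $O(h^{1+\alpha})$.

Suppose that $|P_i|/h^{2/p}\to\infty$ along a subsequence. Then $\omega_0\nabla a=\nabla Q(P_i)+o(|P_i|^{p-1})$ on $\operatorname{supp}\zeta_i$. Hence $|P_i|^{p-1}\lesssim h^{1+\alpha}=h^{2(p-1)/p}$, a contradiction.

*Step 2: $d/\ell\to\infty$.* Let $\alpha'>0$ be sufficiently small. By Step 1 and (5.2),
$$\lambda\lesssim h^2\ell+h^{p/2}\lesssim h^{1+\alpha'},\qquad\int|\nabla a(hy)|U_i^2\,dy\lesssim h^{1+\alpha}.$$
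Lemma 5.1, (5.3) and (5.4) then give $U(d)\lesssim h^2$. So $\|\phi\|_\infty\lesssim h$, and $|w^2-\sum_jU_j^2|\lesssim h$. Interpolating with (5.1),
$$\Big|w^2-\sum_jU_j^2\Big|\lesssim h^{1/2}\sum_je^{-\nu|y-q_j|}.$$
Also $u(hy)=\Upsilon(0)+O(h^{\alpha'})$ on $\operatorname{supp}U_q$. Thus (8.1) gives
$$\int\nabla\mathcal B[\rho](hy)\,U_i^2\,dy=-\kappa_0\Upsilon(0)^2h\sum_j\int U_i^2\,\nabla\Gamma*U_j^2+O(h^{1+\alpha'}).$$
The integral with $j=i$ vanishes by oddness. For $j\ne i$ it equals $m_0^2\nabla\Gamma(q_i-q_j)+o(d^{1-N})$, by the exponential decay of $U$. So, for a constant $\kappa_1>0$, Lemma 5.1 becomes
$$\sum_{j\ne i}\big(I(d_{ij})+\kappa_1h^2d_{ij}^{1-N}\big)e_{ij}=O(h^{2+\alpha'})+o(h^2d^{1-N}).$$
By (5.4), $d^{1-N}\lesssim h^{\alpha'}$. This proves the claim.

*Step 3: the limit.* Now take $R_0=5\ell/\nu$. By Step 2, the $\zeta_j$ have disjoint supports of diameter $o(hd)$, and $h^{-N}\int\zeta_j\rho\to m_0$. Put
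$$s=\max_j|P_j|\ge hd/2,\qquad r=h^{N/(N+p-2)}.$$
Then $r^{p-1}=h^Nr^{1-N}$. The restrictions on $p$ give $h^2\ell=o(r^{p-1})$.

By (5.1), replacing $1-\zeta_i$ with $\sum_{j\ne i}\zeta_j$ in (8.2) costs $O(h^5)$. Multiplying by $\omega_0/m_0$, we obtain
$$\nabla Q(P_i)=\sum_{j\ne i}F_{ij}+o(s^{p-1}+r^{p-1}),\tag{8.3}$$
where
$$F_{ij}=\frac{\omega_0\kappa_0}{m_0h^N}\iint(\zeta_iu\rho)(x)\,\nabla\Gamma(x-x')\,(\zeta_ju\rho)(x')\,dx\,dx'.$$
These vectors satisfy
$$F_{ij}=-F_{ji},\qquad F_{ij}=\kappa h^N\nabla\Gamma(P_i-P_j)+o\big(h^N|P_i-P_j|^{1-N}\big).$$

Suppose that $s/r\to\infty$ along a subsequence. We may assume that each $P_j/s$ converges, and one of the limits is a unit vector $e$. Sum (8.3) over the indices with limit $e$. The internal forces cancel, and the external ones are $O(h^Ns^{1-N})=o(s^{p-1})$. Dividing by $s^{p-1}$ gives $\nabla Q(e)=0$, a contradiction. Hence $s\lesssim r$.

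Now (8.3) and (5.4) give $h^N(hd)^{1-N}\lesssim r^{p-1}=h^Nr^{1-N}$, that is, $hd\gtrsim r$. So the points $P_j/r$ are bounded and uniformly separated. Divide (8.3) by $r^{p-1}$ and pass to a subsequential limit:
$$\nabla Q(\xi_i)=\kappa\sum_{j\ne i}\nabla\Gamma(\xi_i-\xi_j),\qquad i=1,\dots,k.$$
These are the critical point equations of the stated energy. ∎

## References

1. A. Ambrosetti, A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$*, Birkhäuser, 2006.
2. W. Ao, J. Wei, J. Zeng, An optimal bound on the number of interior spike solutions for the Lin–Ni–Takagi problem, *J. Funct. Anal.* 265 (2013).
3. J. Byeon, Y. Oshita, Uniqueness of standing waves for nonlinear Schrödinger equations, *Proc. Roy. Soc. Edinburgh Sect. A* 138 (2008).
4. S. Caputo, G. Vaira, Partially concentrating solutions for systems with Lotka–Volterra type interactions, arXiv:2411.08428.
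5. T. D'Aprile, D. Ruiz, Positive and sign-changing clusters around saddle points of the potential for nonlinear elliptic problems, arXiv:0907.0558.
6. Q. Guo, A. Pistoia, S. Wen, Concentrating solutions of nonlinear Schrödinger systems with mixed interactions, arXiv:2503.18410.
7. X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schrödinger equations, *Adv. Differential Equations* 5 (2000).
8. M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989).
9. B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Partially concentrating standing waves for weakly coupled Schrödinger systems, arXiv:2311.11648.
10. D. Ruiz, G. Vaira, Cluster solutions for the Schrödinger–Poisson–Slater problem around a local minimum of the potential, *Rev. Mat. Iberoam.* 27 (2011), 253–271.
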